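\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[Pl\"ucker coordinates and Butler's conjecture]{On Pl\"ucker coordinates and Butler's conjecture for type $(2,d,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a general complex curve of genus $g\ge3$. Brambila-Paz, Mata-Guti\'errez, Newstead and Ortega proved Butler's conjecture for coherent systems of type $(2,d,4)$ on $X$ in a range of degrees ending near $4g/3$. We give a short proof of their theorem, based on writing down the Pl\"ucker coordinates of a system with a subpencil. One further dimension count removes the upper bound on the degree and proves the conjecture for all $d>g+2+\sqrt{1+g/2}$.
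\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a smooth connected complex projective curve $X$ of genus $g$ and a vector space $V$ of dimension $n+m$. To give a morphism $\varphi$ of degree $d$ from $X$ to the Grassmannian $\Grass(m,n+m)$ of $m$-dimensional subspaces of $V$ is to give an exact sequence of vector bundles
\begin{equation}\label{eqseq}
0\lra M\lra V\otimes\cO_X\lra E\lra0
\end{equation}
with $E$ of rank $n$ and degree $d$. We call $\varphi$ {\it non-degenerate} if $h^0(M)=h^0(E^*)=0$. In that case $V\subset H^0(E)$ and $V^*\subset H^0(M^*)$, so $\varphi$ provides two generated coherent systems: $(E,V)$, of type $(n,d,n+m)$, and its {\it dual span} $D(E,V):=(M^*,V^*)$, of type $(m,d,n+m)$.

Let $S_0(n,d,n+m)$ be the moduli space of generated systems which are $\alpha$-stable for small $\alpha>0$. We take Butler's conjecture \cite{but} in the form in which it is studied in \cite{bmno}.

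\begin{conjecture}\label{conj}
On a general curve, the dual span is defined as a map to $S_0(m,d,n+m)$ on a dense open subset of $S_0(n,d,n+m)$, and the two spaces are birational.
\end{conjecture}

The conjecture is said to hold {\it non-trivially} when it is true and the spaces are not empty. For $n=1$ it is a theorem of Bhosle, Brambila-Paz and Newstead \cite{bbn}. Our subject is the case $n=m=2$, where the expected dimension of the moduli space is
$$\beta(2,d,4)=4d-4g-11.$$
A {\it subpencil} of $(E,V)$ is a pair $(A,W)$ consisting of a line subbundle $A\subset E$ and a $2$-dimensional subspace $W\subset V\cap H^0(A)$. Following \cite{bmno}, put
\begin{align*}
T(2,d,4)&:=\{(E,V)\in S_0(2,d,4)\,|\,D(E,V)\in S_0(2,d,4)\},\\
\cP_0(2,d,4)&:=\{(E,V)\in S_0(2,d,4)\,|\,(E,V)\mbox{ has a subpencil}\}.
\end{align*}
Our main purpose is to give a simpler proof of the following theorem of Brambila-Paz, Mata-Guti\'errez, Newstead and Ortega \cite[Theorem 5.10]{bmno}.

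\begin{theorem}[{\bf Theorem \ref{main}}]\label{intromain}
Suppose that $X$ is general of genus $g\ge3$. The set of integers $d$ which satisfy
$$\max\left\{g-r+\left\lfloor\frac gr\right\rfloor,\,g+r+3\right\}\le d\le2\left(\left\lceil\frac{2g}3\right\rceil+2\right)$$
for some integer $r\ge1$ is not empty, and for each $d$ in this set
\begin{enumerate}
\item[(i)] $T(2,d,4)$ is the complement of $\cP_0(2,d,4)$ in $S_0(2,d,4)$;
\item[(ii)] $\cP_0(2,d,4)$ is non-empty, of dimension less than $\beta(2,d,4)$;
\item[(iii)] Conjecture \ref{conj} holds non-trivially in type $(2,d,4)$.
\end{enumerate}
When also $d\ge2g-1$, the scheme $T(2,d,4)$ is smooth and $S_0(2,d,4)$ has dimension $\beta(2,d,4)$.
\end{theorem}

In \cite{bmno}, a system with a subpencil is treated as an extension of two pencils. The extensions are counted by means of the $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$ formulae for coherent systems in \cite{bgmn}. Their stability is then examined separately for stable, unstable and strictly semistable $E$.

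We work instead with all non-degenerate morphisms $X\to\Grass(2,4)$, stable or not. A morphism with a subpencil has Pl\"ucker coordinates
$$(0:s_1t_1:s_1t_2:s_2t_1:s_2t_2:u),$$
where $\langle s_1,s_2\rangle$ and $\langle t_1,t_2\rangle$ are pencils and $u$ is a section of $\det E$ on which the Pl\"ucker relation imposes no condition. This formula replaces the theory of extensions. Counting its parameters gives the dimension estimate, and choosing $u$ outside the span of the $s_it_j$ gives a stable example. It also explains the lower bound on $d$, which serves to exclude line bundles of degree $d$ with $2(d-g-1)$ sections. In this setting the dual span is an everywhere defined involution, which preserves the locus with subpencils for reasons of linear algebra. Apart from the basic properties of the moduli space, we need only the classical Brill--Noether theorem and the standard dimension estimate for a scheme of morphisms.

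The same setting allows us to go beyond the upper bound on $d$.

\begin{theorem}[{\bf Theorem \ref{high}}]\label{introhigh}
On a general curve of genus $g\ge3$, Conjecture \ref{conj} holds non-trivially in type $(2,d,4)$ for every $d>g+2+\sqrt{1+g/2}$.
\end{theorem}

No result of \cite{bmno} is assumed in the proofs, but the plan of showing that subpencils are the only obstruction, and that they are rare, comes from that paper. So do the degree comparisons in Lemma \ref{lemstab} and Proposition \ref{propT} and the vanishing argument for smoothness (compare \cite[Lemma 4.4, Propositions 4.3 and 5.5]{bmno}). The link between rank-$2$ bundles with four sections and quadrics is well known; see \cite{bv}, \cite[Section 5.2]{pp} and \cite[Section 3]{gmn}. It is classical that a quadric of rank $4$ corresponds to two pencils, and the detection of subpencils by the map $\bigwedge^2V\to H^0(\det E)$ goes back at least to \cite[Lemma 3.9]{pr}. Quotients of a trivial bundle are used to study the dual span for large $\alpha$ in \cite[Section 5]{bgmn}.

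Among later papers, \cite{chl} relates type $(2,d,4)$ in low degree to linear stability, and \cite{ch,bo} treat type $(2,d,5)$. Lian \cite{lian} determines when a general curve has an unobstructed map to a smooth quadric whose image spans the ambient space. Feyzbakhsh, Novik and Ortega \cite{fno} use wall-crossing to prove Butler's conjecture for $g\ge8$ and slope greater than $2g-2$. In rank $2$ this means $d>4g-4$, which is outside the range of Theorem \ref{intromain}. As far as we know, Theorem \ref{introhigh} is new for the degrees between these two ranges.

Section \ref{secrev} collects the standard facts that we need. Theorem \ref{intromain} is proved in Section \ref{secmain}. Section \ref{sechigh}, which plays no part in that proof, contains the additional count for Theorem \ref{introhigh}.

Notation: We write $d_F$ for the degree of a bundle $F$ and $K_X$ for the canonical bundle. From now on, $X$ is general of genus $g\ge3$, $V=\mathbb{C}^4$, and a {\it plane} is a $2$-dimensional subspace of $V$. We abbreviate $S_0(2,d,4)$, $T(2,d,4)$ and $\cP_0(2,d,4)$ to $S_0$, $T$ and $\cP_0$.

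\section{Review of linear systems and morphisms to $\Grass(2,4)$}\label{secrev}

By the Brill--Noether theorem \cite[Chapter V]{acgh}, pairs $(L,U)$ with $L$ a line bundle of degree $e$ on $X$ and $U\subset H^0(L)$ of dimension $k\ge2$ exist if and only if
$$\beta(1,e,k):=g-k(k-e+g-1)\ge0,$$
and they then form a variety of dimension $\beta(1,e,k)$. In particular,
\begin{equation}\label{eqnet}
h^0(L)\ge3\quad\Longrightarrow\quad d_L\ge\left\lceil\frac{2g}3\right\rceil+2.
\end{equation}
For $2e\ge g+2$, the pencils of degree $e$ depend on $2e-g-2$ parameters. Some of them are generated, since those with a base point depend on at most $\beta(1,e-1,2)+1=2e-g-3$ parameters.

Let $\cH$ be the open subscheme of $\Mor(X,\Grass(2,4))$ formed by the non-degenerate morphisms of degree $d$. For $\varphi\in\cH$, the letters $M$ and $E$ always refer to \eqref{eqseq}. The tangent bundle of the Grassmannian pulls back to $M^*\otimes E$. By \cite[Theorem 2.6]{deb}, every irreducible component of $\cH$ therefore has dimension at least
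\begin{equation}\label{eqdelta}
\delta:=\chi(M^*\otimes E)=4d-4g+4=\beta(2,d,4)+15,
\end{equation}
and $\cH$ is smooth of dimension $\delta$ wherever $h^1(M^*\otimes E)=0$.

Identify $V^*$ with $V$ by the standard symmetric bilinear form. Composition with the involution $W\mapsto W^\perp$ of $\Grass(2,4)$ replaces \eqref{eqseq} by its dual. It thus defines an involution of $\cH$, which we again call $D$.

For a line subbundle $A\subset E$, put $k_A:=\dim(V\cap H^0(A))$. Given $\alpha>0$, the system $(E,V)$ is $\alpha$-stable when $d_A+\alpha k_A<\frac d2+2\alpha$ for all $A$. For small $\alpha$, this says that every $A$ satisfies
\begin{equation}\label{eqstab}
d_A<\tfrac d2,\qquad\mbox{or}\qquad d_A=\tfrac d2\ \mbox{ and }\ k_A\le1.
\end{equation}
We then call $\varphi$ {\it stable}. Note that this forces $E$ to be semistable.

Stability is an open condition, stable systems have only scalar automorphisms, and their moduli space carries a universal family locally in the \'etale topology (see \cite{kn} and \cite[Section 2]{bgmn} for the moduli space, and \cite[Appendix]{bgmmn} for families). A point of the open set $\cH^s\subset\cH$ of stable morphisms is a point of $S_0$ together with a basis, up to a common scalar, of its $4$-dimensional space of sections. Forgetting the basis is therefore a principal ${\rm PGL}(4)$-bundle
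$$\pi:\cH^s\lra S_0.$$
In particular, $\pi$ is smooth and surjective with fibres of dimension $15$. Since
$$\pi^{-1}(T)=\cH^s\cap D(\cH^s),$$
the set $T$ is open, and $D$ descends to an involution of $T$. To prove Conjecture \ref{conj} in type $(2,d,4)$, it is thus enough to show that $T$ is dense in $S_0$.

\section{$T(2,d,4)$, $\cP_0(2,d,4)$ and Butler's conjecture}\label{secmain}

In this section we prove Theorem \ref{intromain} by studying the set $\cP\subset\cH$ of morphisms for which $(E,V)$ has a subpencil. Note that $\pi^{-1}(\cP_0)=\cP\cap\cH^s$. The two hypotheses on $d$ will be used in the forms
\begin{equation}\label{equp}
d\le2\left(\left\lceil\frac{2g}3\right\rceil+2\right)
\end{equation}
and
\begin{equation}\label{eqlow}
d\ge g+4,\qquad 2(d-g-1)(d-g-3)>g.
\end{equation}

Let $\lambda:\bigwedge^2V\to H^0(\det E)$ be the map induced by \eqref{eqseq}. A plane $W$ belongs to a subpencil $(A,W)$ exactly when $W\otimes\cO_X\to E$ is nowhere of rank $2$, and $A$ is then the saturation of the image. This condition can be written in either of the forms
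\begin{equation}\label{eqW}
\lambda\big(\textstyle\bigwedge^2W\big)=0,\qquad\qquad W\cap M_x\ne0\ \mbox{ for all }x\in X.
\end{equation}
Thus $\cP$ is closed, being the projection of a closed subset of $\cH\times\Grass(2,4)$. Two planes with non-zero intersection do not span $V$, so their annihilators also have non-zero intersection. Hence
\begin{equation}\label{eqDP}
D(\cP)=\cP.
\end{equation}

\begin{lemma}\label{lemstab}
Assume \eqref{equp}. If $\varphi\in\cH$ has no subpencil of degree $\ge\frac d2$, then $\varphi$ is stable.
\end{lemma}

\begin{proof}
Let $A\subset E$ be a line subbundle. If $k_A\ge2$, then $d_A<\frac d2$ by hypothesis. If $k_A\le1$, then $h^0(E/A)\ge3$, so $d-d_A\ge\frac d2$ by \eqref{eqnet} and \eqref{equp}. In both cases \eqref{eqstab} holds.
\end{proof}

\begin{proposition}\label{propT}
If \eqref{equp} holds, then $\pi^{-1}(T)=\cH\setminus\cP$.
\end{proposition}

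\begin{proof}
If $\varphi\notin\cP$, then $\varphi$ and $D\varphi$ are both stable, by \eqref{eqDP} and Lemma \ref{lemstab}. If $\varphi$ is stable and has a subpencil $(A,W)$, then the kernel of $W\otimes\cO_X\to A$ is a line bundle contained in $M$, of degree at least $-d_A>-\frac d2$. So $M^*$ is not semistable and $D\varphi$ is not stable.
\end{proof}

We now write down the elements of $\cP$. Fix a plane $W$ and a basis $v_1,\dots,v_4$ of $V$ with $W=\langle v_1,v_2\rangle$. A morphism $\varphi$ is determined by its Pl\"ucker coordinates $p_{ij}:=\lambda(v_i\wedge v_j)$.

Suppose that $\varphi\in\cH$ has a subpencil $(A,W)$, and put $B:=E/A$. Then $v_1,v_2$ give independent sections $s_1,s_2$ of $A$, while $v_3,v_4$ give sections $t_1,t_2$ which generate $B$. These are also independent, for otherwise $B\simeq\cO_X$ and $h^0(E^*)\ne0$. Under the isomorphism $\det E\simeq A\otimes B$, we have
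\begin{equation}\label{eqpl}
(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(0,\,s_1t_1,\,s_1t_2,\,s_2t_1,\,s_2t_2,\,u)
\end{equation}
for some $u\in H^0(A\otimes B)$.

\begin{proposition}\label{propdim}
If \eqref{eqlow} holds, then $\dim\cP<\delta$.
\end{proposition}

\begin{proof}
By \eqref{eqlow}, we have $\beta(1,d,2(d-g-1))<0$. So $h^0(A\otimes B)<2(d-g-1)$ for all $A$ and $B$ as above. The plane $W$ depends on $4$ parameters, and there are finitely many possibilities for the positive integers $d_A$, $d_B$ with sum $d$. The triple $(A,s_1,s_2)$ is a pencil with a basis up to scalar, so it depends on $(2d_A-g-2)+3$ parameters, and similarly for $(B,t_1,t_2)$. Adding the parameters for $u$ in \eqref{eqpl}, we obtain
\[
\dim\cP<4+(2d_A-g+1)+(2d_B-g+1)+2(d-g-1)=\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{propex}
If $d\ge g+4$ and \eqref{equp} holds, then $\cP$ contains a stable morphism.
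\end{proposition}

\begin{proof}
Choose generated pencils $(A,\langle s_1,s_2\rangle)$ and $(B,\langle t_1,t_2\rangle)$ of degrees $a:=\left\lfloor\frac{g+3}2\right\rfloor$ and $b:=d-a>a$. The four products $s_it_j$ are independent. Indeed, if $st_1+s't_2=0$ with $s,s'\in H^0(A)$, then $s$ vanishes on the divisor of $t_2$, which has degree $b>a$; so $s=s'=0$. As $h^0(A\otimes B)\ge d-g+1\ge5$, we can choose $u$ outside their span.

The six sections on the right of \eqref{eqpl} have no common zero and satisfy the Pl\"ucker relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. They define a morphism $\varphi:X\to\Grass(2,4)$ of degree $d$ with
$$\ker\lambda=\langle v_1\wedge v_2\rangle.$$
A non-zero $v\in H^0(M)\subset V$ would give $v\wedge V\subset\ker\lambda$, and a non-zero $\ell\in H^0(E^*)\subset V^*$ would give $\bigwedge^2(\ker\ell)\subset\ker\lambda$. Both subspaces have dimension $3$, so neither case occurs and $\varphi\in\cH$.

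By \eqref{eqW}, $\varphi$ has exactly one subpencil $(A',W)$. Formula \eqref{eqpl}, applied to this subpencil, shows that $E/A'$ is the pullback of $\cO_{\mathbb{P}^1}(1)$ by the map $(p_{13}:p_{14})=(t_1:t_2)$. Hence $d_{A'}=d-b<\frac d2$, and $\varphi$ is stable by Lemma \ref{lemstab}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X$ is general of genus $g\ge3$. The set of integers $d$ which satisfy
\begin{equation}\label{eqrange}
\max\left\{g-r+\left\lfloor\frac gr\right\rfloor,\,g+r+3\right\}\le d\le2\left(\left\lceil\frac{2g}3\right\rceil+2\right)
\end{equation}
for some integer $r\ge1$ is not empty, and for each $d$ in this set
\begin{enumerate}
\item[(i)] $T=S_0\setminus\cP_0$;
\item[(ii)] $\cP_0$ is non-empty, of dimension less than $\beta(2,d,4)$;
\item[(iii)] Conjecture \ref{conj} holds non-trivially in type $(2,d,4)$.
\end{enumerate}
When also $d\ge2g-1$, the scheme $T$ is smooth and $S_0$ has dimension $\beta(2,d,4)$.
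\end{theorem}

\begin{proof}
The first inequality in \eqref{eqrange} says that $r\le d-g-3$ and $r(d-g+1+r)>g$. The best choice is $r=d-g-3$, so a suitable $r\ge1$ exists if and only if \eqref{eqlow} holds. The value $d=2\left\lceil\frac{2g}3\right\rceil+4$ is allowed, since then $d-g-1>3$ and $d-g-3>\frac g3$.

Part (i) follows from Proposition \ref{propT}, and (ii) from Propositions \ref{propdim} and \ref{propex} together with \eqref{eqdelta}. Every component of $\cH$ has dimension at least $\delta>\dim\cP$, so $\pi^{-1}(T)=\cH\setminus\cP$ is dense in $\cH$. Hence $T$ is dense in $S_0$, which is non-empty by (ii). This proves (iii).

Finally, let $d\ge2g-1$ and $\varphi\in\pi^{-1}(T)$. The bundles $E$ and $M\otimes K_X$ are semistable, of slopes $\frac d2>2g-2-\frac d2$. So
$$H^1(M^*\otimes E)^*=\Hom(E,M\otimes K_X)=0,$$
and $\pi^{-1}(T)$ is smooth of dimension $\delta$. The dense open subset $T$ of $S_0$ is therefore smooth of dimension $\delta-15=\beta(2,d,4)$.
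\end{proof}

\section{Higher degrees}\label{sechigh}

In this section we drop the hypothesis \eqref{equp}. Lemma \ref{lemstab} is then no longer available, and we have to take account of the set
$$\cZ:=\{\varphi\in\cH\setminus\cP\,|\,M\mbox{ is not semistable}\}.$$

\begin{proposition}\label{propZ}
Every irreducible component of $\cZ$ has dimension less than $\delta$.
\end{proposition}

\begin{proof}
For $\varphi\in\cZ$ there is an exact sequence
$$0\lra L^*\lra M\lra N^*\lra0,$$
where $L$ and $N$ are line bundles of degrees $e<f$ with $e+f=d$. Let $w$ be the rank of the map $V^*\to H^0(L)$. If $w\le2$, then $L^*\subset W\otimes\cO_X$ for some plane $W$, and $\varphi\in\cP$ by \eqref{eqW}. So $w=3$ or $w=4$, and \eqref{eqnet} gives
\begin{equation}\label{eqf}
f\ge e+1\ge\frac{2g}3+3.
\end{equation}
There are finitely many possibilities for $(e,w)$, and we fix one of them.

The subbundle $L^*\subset V\otimes\cO_X$ is given by a linear system $(L,U)$ with $\dim U=w$ and a surjection $V^*\to U$ up to scalar. It therefore depends on at most
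\begin{equation}\label{eqL}
\beta(1,e,w)+4w-1=\begin{cases}3e-2g+5&\mbox{if }w=3,\\ 4e-3g+3&\mbox{if }w=4\end{cases}
\end{equation}
parameters. Once it is fixed, $\varphi$ is determined by the quotient $(V\otimes\cO_X)/L^*\to E$, whose kernel is $N^*$. The tangent space to the Quot scheme at this point is $\Hom(N^*,E)$ \cite[Proposition 2.2.7]{hl}, of dimension
\begin{equation}\label{eqquot}
d+2f+2-2g+h,\qquad\mbox{where }h:=h^1(N\otimes E).
\end{equation}

Since $E$ is generated of rank $2$, it has a nowhere vanishing section. This gives an exact sequence
$$0\lra N\lra N\otimes E\lra N\otimes\det E\lra0.$$
The last term has degree $e+2f>2g$, so its $H^1$ vanishes. By Clifford's theorem and \eqref{eqf},
$$h\le h^0(K_X\otimes N^*)\le\max\left\{0,\,g-\frac f2\right\}<\frac{2g}3.$$
The sum of \eqref{eqL} and \eqref{eqquot} is $\delta+h-(f-3)$ if $w=3$, and $\delta+h-(f-e+g-1)$ if $w=4$. By \eqref{eqf}, both numbers are less than $\delta$.
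\end{proof}

\begin{theorem}\label{high}
On a general curve of genus $g\ge3$, Conjecture \ref{conj} holds non-trivially in type $(2,d,4)$ for every $d>g+2+\sqrt{1+g/2}$.
\end{theorem}

\begin{proof}
The hypothesis on $d$ is equivalent to \eqref{eqlow}. The direct sum of two generated pencils of total degree $d$ shows that $\cH\ne\emptyset$. By Propositions \ref{propdim} and \ref{propZ}, the complement of $\cP\cup\cZ\cup D(\cZ)$ is dense in $\cH$. For $\varphi$ in this complement, $E$ and $M^*$ are semistable and neither $\varphi$ nor $D\varphi$ has a subpencil. So both morphisms satisfy \eqref{eqstab}. Hence $T$ is non-empty and dense in $S_0$.
\end{proof}

\begin{remark}
For $g=3,4,5,6$, Theorem \ref{high} applies to $d\ge7,8,9,11$ respectively. The lower degrees are settled in \cite[Corollary 5.6, Proposition 5.9 and Theorem 6.1]{bmno}. In these genera, Conjecture \ref{conj} is therefore true in type $(2,d,4)$ for all $d$.
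\end{remark}

\end{document}
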